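\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aff}{\operatorname{Aff}}

\title{Monochromatic Pairwise Sums and Translated Products\\ of an Infinite Set in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hindman showed in 1984 that $\N$ has a finite coloring in which no infinite set has all its pairwise sums and pairwise products in one color. Whether $\Q$ has such a coloring is a well-known open problem. We settle this problem for every infinite algebraic extension of a finite field, and hence for every algebraically closed field of positive characteristic: every finite coloring admits an infinite set whose pairwise sums and pairwise products all have the same color. The sum may be replaced by any linear form involving both variables, and the product by any translated product, such as $x(y+1)$.
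\end{abstract}

\section{Introduction}

A basic question of arithmetic Ramsey theory is how far addition and multiplication can be controlled at the same time. By a \emph{finite coloring} of a set we mean a map from it to a finite set, and a subset is \emph{monochromatic} if this map is constant on it.

Schur \cite{schur} proved that every finite coloring of $\N$ has a monochromatic set $\{x,y,x+y\}$, and Hindman conjectured that $xy$ can be included. Progress came first in fields. Bergelson and Moreira \cite{bm} found $\{x+y,xy\}$ in every countably infinite field, Green and Sanders \cite{gs} proved the conjecture in prime fields, and Bowen and Sabok \cite{bs} and Alweiss \cite{al} proved it in $\Q$. In $\N$, Moreira \cite{m} obtained $\{x,x+y,xy\}$, and Goswami \cite{g} obtained the translated product pattern $\{x,y,xy,x(y+1)\}$, which is a quotient version of the conjecture. A proof of the conjecture itself, for any finite number of variables, was given in the recent preprint \cite{oai}.

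Much less is known about infinite configurations. Hindman's theorem \cite{h74} is an infinite form of Schur's, and Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti \cite{quot} found an infinite form of Goswami's theorem for sums and quotients. For sums and products, however, even the weakest infinite form with a single set fails in $\N$. Hindman \cite{h84} constructed a finite coloring of $\N$ with no infinite set $B$ for which
\begin{equation}\label{pair}
\{x+y,\ xy \;:\; x,y\in B,\ x\neq y\}
\end{equation}
is monochromatic. See \cite{hil,rw} for other proofs, and \cite{grif} for what survives when sums and products may have different colors. As with the finite conjecture, one hopes for better behaviour in fields. The case of $\Q$ is open (see \cite{hil,kmrr}), and to our knowledge no field was known in which every finite coloring has a monochromatic set of the form \eqref{pair}. Our main result provides such fields in every positive characteristic.

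\begin{thm}\label{main}
Let $K$ be an infinite algebraic extension of $\Fp$, and let
\[
P(x,y)=\alpha x+\beta y+\delta,\qquad Q(x,y)=\gamma(x+u)(y+v)+\delta'
\]
have coefficients in $K$, with $\alpha\beta\gamma\ne0$. For any finite coloring of $K$, there is an injective sequence $\langle x_n\rangle_n$ in $K$ such that
\[
\{P(x_i,x_j),\ Q(x_i,x_j)\;:\; i<j\}
\]
is monochromatic.
\end{thm}

Taking $P=x+y$ and $Q=xy$, and restricting a coloring to the algebraic closure of the prime field, we obtain the following.

\begin{cor}
For any finite coloring of an algebraically closed field of positive characteristic, there is an infinite set $B$ such that the set \eqref{pair} is monochromatic.
\end{cor}

Theorem \ref{main} also covers sums and translated products, $\{x+y,\,x(y+1)\}$, and differences and products, $\{y-x,\,xy\}$. The infinite version of the latter pattern over $\N$ is left open in \cite{rw,quot}. We do not settle the problem for $\Q$ or for $\Fp(t)$. The last lemma of our proof uses the fact that a nontrivial multiplicative character of a finite field is uncorrelated with its translates, and this fails for the characters $|x|^{it}$ of $\Q$.

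The proof is a descent on colorings. A counterexample gives a finite coloring that separates $P(x,y)$ from $Q(x,y)$ whenever $x$ and $y$ lie in the same cell of a certain countable partition. We replace it five times by a simpler finite coloring with the same property, simplifying alternately on the side of the sum and on the side of the product. The last coloring is translation invariant, and this is easily shown to be impossible.

Several ingredients are familiar. The $\sigma$-algebras $\Z_j$ below are ultraproduct versions of the Host--Kra factors \cite{hk,sz}, and $\G_j$ is modelled on Furstenberg's compact extensions \cite{f}. Removing the product by a dilation and the Cauchy--Schwarz inequality is in the spirit of \cite{bm,r}. Passing to the support of a conditional expectation is a device from proofs of removal lemmas \cite{t}, and choosing an infinite set one element at a time from sets of positive measure is in the spirit of \cite{bbt}.

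\section{Proof of Theorem \ref{main}}

Fix $K$, $P$ and $Q$ as in the theorem. We begin with the spaces in which the argument takes place.

\begin{defn}\label{d1}\text{}
\begin{enumerate}
\item Fix finite subfields $k_1\subset k_2\subset\cdots$ with union $K$, and a nonprincipal ultrafilter $\U$ on $\N$. For $A\subseteq K$ put
\[
m(A)=\lim_{n\to\U}|A\cap k_n|/|k_n|.
\]
Then $m$ is invariant under the group $\Aff(K)$ of maps $z\mapsto sz+t$, $s\neq0$. It extends to a probability measure on the Baire sets of $\beta K$, that is, on the $\sigma$-algebra generated by the closures $\overline A$. Every Baire set can be approximated in measure by sets $\overline A$.

\item Take ultraproducts over the pairs $(i,j)\in\N^2$ along $\U\otimes\U$, so that the limit in $j$ is taken first. Write $A^*$ for the ultrapower of $A$. Let $F$ be the ultraproduct of the fields $k_i$, and $L$ the ultraproduct of the fields $k_j$. Thus $K\subset F\subset L\subset K^*$.

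\item Define $\pi:L\to\beta K$ by $\pi(z)=\{A:z\in A^*\}$. For a Baire set $S$, put $S_L=\pi^{-1}(S)$ and $S_F=F\cap S_L$.
\end{enumerate}
\end{defn}

We give $F$, $L$ and their finite products the $\sigma$-algebras generated by the internal sets, with the Loeb measures $\mu$ that come from normalized counting measure. We use two standard facts \cite{k}. Every bounded measurable function agrees almost everywhere with the standard part of a bounded internal function, and Fubini's theorem holds. We identify bounded internal functions with their standard parts. The letters $x,\lambda,h$ range over $F$, the letters $y,z$ range over $L$, and we ignore the null set $\{0\}$ when dividing.

The map $\pi$ commutes with $\Aff(K)$, and $\mu(S_F)=\mu(S_L)=m(S)$. For $R\subseteq K^2$ with sections $R_x$, we have
\begin{equation}\label{transfer}
\mu\big(R^*\cap(F\times L)\big)=\lim_{i\to\U}\frac1{|k_i|}\sum_{x\in k_i}m(R_x).
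\end{equation}
The maps $(x,y)\mapsto x+y$, $xy$, $P(x,y)$ and $Q(x,y)$ from $F\times L$ to $L$ all preserve measure.

\begin{defn}\text{}
\begin{enumerate}
\item For a complex function $f$ on an $\Fp$-vector space, put $\Delta_hf(x)=f(x+h)\overline{f(x)}$. On a finite space, the Gowers norm $\|f\|_{U^j}$ is the $2^j$-th root of the average of $\Delta_{h_1}\cdots\Delta_{h_j}f(x)$.

\item A \emph{phase of degree at most $j$} is a function $\phi$ of modulus one such that $\Delta_{h_1}\cdots\Delta_{h_{j+1}}\phi=1$ identically. For $j\in\{1,2\}$ we then have
\[
\Delta_{h_1}\cdots\Delta_{h_j}\phi=\exp\big(2\pi i\,\xi(h_1,\dots,h_j)/p\big)
\]
for a symmetric $j$-linear form $\xi$ with values in $\Fp$.

\item An internal linear form on $F$ is \emph{negligible} if it is zero. An internal bilinear form on $F$ is \emph{negligible} if its rank is finite (that is, standard). Let $V_j$ be the additive group of internal $j$-linear forms on $F$ modulo negligible ones. The \emph{symbol} of an internal phase $\phi$ on $F$ is the class of $\xi$ in $V_j$.

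\item The group $F^\times$ acts on $V_j$ by $(\lambda^*\xi)(h_1,\dots,h_j)=\xi(\lambda h_1,\dots,\lambda h_j)$.
\end{enumerate}
\end{defn}

Multiplying phases adds their symbols. The only deep result that we need is the inverse theorem for the $U^3$ norm, due to Green and Tao \cite{gt} and Samorodnitsky \cite{sam}. For the form below, valid for every $p$, see \cite{tz}.

\begin{lem}\label{inv}
For every $\eta>0$ there is $\varepsilon=\varepsilon(\eta,p)>0$ with the following property. If $f$ is a function on a finite $\Fp$-vector space with $|f|\le1$ and $\|f\|_{U^3}\ge\eta$, then there is a phase $\phi$ of degree at most $2$ such that the average of $f\overline\phi$ has modulus at least $\varepsilon$.
\end{lem}

The next lemma collects what we need about symbols. Its last part is where the multiplication of the field enters.

\begin{lem}\label{sym}
Let $j\in\{1,2\}$, and let $\phi$ be an internal phase of degree at most $j$ on $F$, with form $\xi$.
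\begin{enumerate}
\item[(i)] If the symbol of $\phi$ is nonzero, then $\int_F\phi=0$.
\item[(ii)] If $j=1$ and $\xi=0$, then $\phi$ is constant. If $j=2$ and $\xi$ has rank at most $s$, then $\phi$ is a linear combination of at most $p^{2s}$ phases of degree at most $1$, with coefficients of modulus at most $1$.
\item[(iii)] If $\theta,\theta'\in V_j$ and $\theta\ne0$, then $\{\lambda:\lambda^*\theta=\theta'\}$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=1$, a phase is a constant multiple of an additive character and all three parts are immediate. Let $j=2$.

Part (i) holds because the average of $\phi$ is at most $\|\phi\|_{U^2}=p^{-\operatorname{rank}(\xi)/4}$ in modulus. For (ii), note that on each coset of the radical of $\xi$, the function $\phi$ agrees with a phase of degree at most $1$ on $F$. There are at most $p^s$ such cosets, and the indicator of each is an average of at most $p^s$ phases of degree at most $1$.

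For (iii), suppose that the set has positive measure. Dividing it by one of its elements, we may assume $\theta'=\theta$. Represent $\theta$ by the form $\operatorname{Tr}(\ell(x)x')$, where $\ell:F\to F$ is internal and $\Fp$-linear. The form $\lambda^*\theta-\theta$ corresponds to the map $x\mapsto\lambda\ell(\lambda x)-\ell(x)$, whose kernel has positive measure when its rank is finite. Hence
\[
\lambda x\,\ell(\lambda x)=x\,\ell(x)
\]
for a set of pairs $(\lambda,x)$ of positive measure. It follows that $x\,\ell(x)$ takes a single value $c$ on an internal set $A\subseteq F^\times$ of positive measure.

If $c=0$, then $\ell$ has finite rank, contrary to $\theta\neq0$. If $c\ne0$, then $\ell(x)=c/x$ on $A$. The equation $x_1+x_2=x_3+x_4$ has at least $|A|^4/|F|$ solutions in $A$, and by linearity of $\ell$ each of them satisfies $1/x_1+1/x_2=1/x_3+1/x_4$. This forces $x_1+x_2=0$ or $\{x_1,x_2\}=\{x_3,x_4\}$. So $|A|^4/|F|\le3|F|^2$, which is impossible since $F$ is infinite.
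\end{proof}

We now define the $\sigma$-algebras through which the coloring will descend.

\begin{defn}\text{}
\begin{enumerate}
\item For $j\in\{0,1,2\}$, let $\Phi_j$ be the group of internal functions $\phi$ on $L$ such that $h\mapsto\phi(y+h)$ is a phase of degree at most $j$ on $F$ for every $y$. Let $\Z_j$ be the $\sigma$-algebra generated by $\Phi_j$. The linear span of $\Phi_j$ is dense in $L^2(\Z_j)$, and the sets in $\Z_0$ are unions of cosets of $F$.

\item For $j\in\{1,2\}$ and $\phi\in\Phi_j$, let $\sigma_\phi(\lambda,y)\in V_j$ be the symbol of $h\mapsto\phi(\lambda(y+h))$, and put $\sigma_\phi(y)=\sigma_\phi(1,y)$. These symbols depend on $y$ only through $y+F$, and
\begin{equation}\label{cocycle}
\sigma_\phi(\lambda'\lambda,y)=\lambda^*\sigma_\phi(\lambda',\lambda y).
\end{equation}

\item Put $R_\phi=\big\{z:\ \mu\{\lambda:\sigma_\phi(\lambda,z)=\sigma_\phi(z)\}>0\big\}$.

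\item Let $\G_j$ be the $\sigma$-algebra generated by the functions $\phi1_B$, where $\phi\in\Phi_j$, $B\in\Z_0$ and $B\subseteq R_\phi$.
\end{enumerate}
\end{defn}

Equality of two symbols is a countable union of internal conditions. So all the sets defined by such equalities are measurable, and $R_\phi\in\Z_0$. A function $\phi\in\Phi_{j-1}$ has zero symbol in $V_j$, and so $R_\phi=L$. Therefore
\[
\Z_0\subseteq\G_1\subseteq\Z_1\subseteq\G_2\subseteq\Z_2 .
\]
All five $\sigma$-algebras are invariant under $\Aff(K)$, since $R_{\phi\circ T}=T^{-1}R_\phi$ for $T\in\Aff(K)$. Integrating first over each coset of $F$ and using Lemma \ref{sym}(i), we get
\begin{equation}\label{orth}
\Big|\int\phi1_B\Big|\le\mu\{y\in B:\sigma_\phi(y)=0\}\qquad(\phi\in\Phi_j,\ B\in\Z_0).
\end{equation}

\begin{lem}\label{span}
Let $j\in\{1,2\}$.
\begin{enumerate}
\item[(i)] Let $\phi\in\Phi_j$ and $y\in L$. On $\{\lambda:\lambda y\in R_\phi\}$, the map $\lambda\mapsto\sigma_\phi(\lambda,y)$ takes only countably many values. On $\{\lambda:\lambda y\notin R_\phi\}$, it takes each value on a null set.
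\item[(ii)] $L^2(\Z_j)\ominus L^2(\G_j)$ is the closed span of the functions $\phi1_{L\setminus R_\phi}$ with $\phi\in\Phi_j$.
\item[(iii)] $L^2(\G_j)\ominus L^2(\Z_{j-1})$ is the closed span of the functions $\phi1_B$ with $\phi\in\Phi_j$, $B\in\Z_0$, $B\subseteq R_\phi$, and $\sigma_\phi\ne0$ on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cocycle}, we have $\lambda y\in R_\phi$ if and only if $\lambda$ belongs to a level set of $\sigma_\phi(\cdot,y)$ of positive measure. This gives (i). Together with Fubini's theorem, (i) has the following consequence.
\begin{itemize}
\item[$(*)$] Let $C\in\Z_0$. If for every $y$ the map $\sigma_\phi(\cdot,y)$ takes only countably many values on $\{\lambda:\lambda y\in C\}$, then $C\setminus R_\phi$ is null.
\end{itemize}
Applying $(*)$ to $\phi\psi$ shows that $R_\phi\cap R_\psi\subseteq R_{\phi\psi}$ up to a null set. Thus the generators of $\G_j$ are closed, almost everywhere, under products and conjugation. Their span is therefore dense in $L^2(\G_j)$.

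Let $\psi1_B$ be such a generator, let $\phi\in\Phi_j$, and put
\[
C=\{z\in B\setminus R_\phi:\sigma_\phi(z)=\sigma_\psi(z)\}.
\]
If $\lambda y\in C$, then $\sigma_\phi(\lambda,y)=\sigma_\psi(\lambda,y)$ by \eqref{cocycle}, and $\lambda y\in R_\psi$. So $C$ is null by (i) and $(*)$. By \eqref{orth}, $\phi1_{L\setminus R_\phi}$ is orthogonal to $\psi1_B$. Since $\phi=\phi1_{R_\phi}+\phi1_{L\setminus R_\phi}$, part (ii) follows.

For (iii), split a generator $\phi1_B$ according to whether $\sigma_\phi$ vanishes. The part where it vanishes is $\Z_{j-1}$-measurable, by Lemma \ref{sym}(ii) applied internally on each coset, for each fixed bound on the rank. The other part is orthogonal to $\Phi_{j-1}$ by \eqref{orth}.
\end{proof}

For bounded measurable functions $a$ on $F$ and $b,f,g$ on $L$, define
\[
I(a,b,f,g)=\iint a(x)\,b(y)\,f(x+y)\,g(xy)\,dx\,dy .
\]
This is $L^2$-continuous in each function when the other three are fixed. The following lemma is the heart of the proof.

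\begin{lem}\label{char}
Let $j\in\{1,2\}$. We have $I(a,b,f,g)=0$ for all $a$ and $b$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\E(f\mid\Z_2)=0$;
\item[(ii)] $f$ and $g$ are $\Z_j$-measurable and $\E(g\mid\G_j)=0$;
\item[(iii)] $f$ is $\G_j$-measurable and $\E(f\mid\Z_{j-1})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that all four functions are bounded by $1$. The substitution $(x,y)\mapsto(\lambda x,y/\lambda)$ preserves measure and fixes $xy$. Average over $\lambda$, apply the Cauchy--Schwarz inequality in $(x,y)$, and use the same substitution to remove one of the two resulting copies of $\lambda$. This gives
\begin{equation}\label{cs}
|I(a,b,f,g)|^2\le\iiint a_\lambda(x)\,b_\lambda(y)\,\overline{f(y+x)}\,f\Big(\frac{y+\lambda^2x}{\lambda}\Big)\,dx\,dy\,d\lambda,
\end{equation}
where $a_\lambda(x)=a(\lambda x)\overline{a(x)}$ and $b_\lambda(y)=b(y/\lambda)\overline{b(y)}$.

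\smallskip
\emph{Case (i).} We may take the functions to be internal. For almost every coset $C$ of $F$, the norm $\|f\|_{U^3(C)}$ is infinitesimal. Otherwise Lemma \ref{inv}, applied internally on each coset and followed by a rotation of each phase, would give $\phi\in\Phi_2$ with $\int f\overline\phi>0$.

Now fix $\lambda$ with $\lambda^2\ne0,1$ and a coset $C$. For $x\in F$ and $y\in C$, the four factors in \eqref{cs} depend on the pairwise independent linear forms $x$, $y$, $y+x$ and $y+\lambda^2x$. Three applications of the Cauchy--Schwarz inequality remove the first, second and fourth factors. They shift $y+x$ by $h_1$, $h_2$ and $(1-\lambda^2)h_3$, each of which ranges over $F$. So the average over $F\times C$ is at most $\|f\|_{U^3(C)}$ in modulus, and $I(a,b,f,g)=0$.

\smallskip
\emph{Case (ii).} For each $x\neq0$, the function $y\mapsto f(x+y)g(xy)$ is $\Z_j$-measurable, so we may replace $b$ by $\E(b\mid\Z_j)$. By linearity, continuity and Lemma \ref{span}(ii), we may then assume that $b,f\in\Phi_j$ and $g=\phi1_{L\setminus R_\phi}$ with $\phi\in\Phi_j$. Applying \eqref{orth} for each $x$, we obtain
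\[
|I(a,b,f,g)|\le\mu\big\{(x,y):\ xy\notin R_\phi,\ \ \sigma_\phi(x,y)=-\sigma_b(y)-\sigma_f(y)\big\}.
\]
For each $y$, the corresponding set of $x$ is null by Lemma \ref{span}(i).

\smallskip
\emph{Case (iii).} We may assume that $f=\phi1_B$ as in Lemma \ref{span}(iii). Write $\sigma$ for $\sigma_\phi$, and suppose that $I(a,b,f,g)\neq0$. Put
\[
H_{\lambda,y}(x)=\overline{f(y+x)}\,f\big((y+\lambda^2x)/\lambda\big).
\]
This function vanishes unless $y\in B$ and $y/\lambda\in B$. In that case it is a phase in $x$ with symbol $(\lambda^2)^*\sigma(1/\lambda,y)-\sigma(y)$.

By \eqref{cs}, for a set of $\lambda$ of positive measure there is a measurable function $w$ of modulus one such that
\[
\int a_\lambda(x)\int w(y)H_{\lambda,y}(x)\,dy\,dx\ne0.
\]
The Cauchy--Schwarz inequality in $x$ shows that $\int H_{\lambda,y}\overline{H_{\lambda,y'}}\,dx\ne0$ for a set of triples $(\lambda,y,y')$ of positive measure. For these triples, the points $y$, $y'$, $y/\lambda$, $y'/\lambda$ lie in $B$, and Lemma \ref{sym}(i) gives
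\begin{equation}\label{res}
(\lambda^2)^*\big(\sigma(1/\lambda,y)-\sigma(1/\lambda,y')\big)=\sigma(y)-\sigma(y').
\end{equation}

Fix a pair $(y,y')$ for which this happens for a set of $\lambda$ of positive measure. Since $B\subseteq R_\phi$, Lemma \ref{span}(i) shows that $\sigma(1/\lambda,y)-\sigma(1/\lambda,y')$ takes only countably many values on this set. So it takes one value $\theta$ on a set of positive measure. Squaring is at most two-to-one, so \eqref{res} and Lemma \ref{sym}(iii) force $\theta=0$. Hence $\sigma(y)=\sigma(y')$.

We have shown that $\sigma(y)=\sigma(y')$ for a set of pairs in $B\times B$ of positive measure. Consequently there is a symbol $\theta_0\ne0$ such that $B_0=\{z\in B:\sigma(z)=\theta_0\}$ has positive measure. Choose $y$ such that $\{\lambda:\lambda y\in B_0\}$ has positive measure. On this set $\sigma(\lambda,y)=\lambda^*\theta_0$ by \eqref{cocycle}, and only countably many values occur by Lemma \ref{span}(i). This contradicts Lemma \ref{sym}(iii).
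\end{proof}

We now apply this to colorings.

\begin{defn}
Let $\mathcal S=\{S^1,S^2,\dots\}$ be a finite or countable family of disjoint Baire subsets of $\beta K$ with $\sum_n m(S^n)=1$. A measurable finite coloring $d$ of $L$ is \emph{$\mathcal S$-proper} if
\[
d(P(x,y))\ne d(Q(x,y))\quad\text{for almost every }(x,y)\in\bigcup_nS^n_F\times S^n_L .
\]
\end{defn}

\begin{lem}\label{descent}
If there is an $\mathcal S$-proper coloring, then there is a $\Z_0$-measurable one.
\end{lem}

\begin{proof}
Put $T_3x=(\alpha/\beta)(x+u)$ and $T_4y=y+v$. There are $T_1,T_2\in\Aff(K)$ such that $P=T_1(T_3x+T_4y)$ and $Q=T_2(T_3x\cdot T_4y)$. Our $\sigma$-algebras are invariant under $\Aff(K)$, so Lemma \ref{char} also holds for
\[
J(a,b,f,g)=\iint a(x)\,b(y)\,f(P(x,y))\,g(Q(x,y))\,dx\,dy .
\]
Let $(\mathcal X,\mathcal Y)$ run through the five pairs
\[
(\text{all measurable sets},\Z_2),\quad(\Z_2,\G_2),\quad(\G_2,\Z_1),\quad(\Z_1,\G_1),\quad(\G_1,\Z_0).
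\]
It suffices to turn an $\mathcal X$-measurable $\mathcal S$-proper coloring $d$ into a $\mathcal Y$-measurable one. Let $D_1,\dots,D_r$ be the color classes of $d$, and define a new finite coloring by
\[
d'(z)=\{i:\ \E(1_{D_i}\mid\mathcal Y)(z)>0\}.
\]
It is $\mathcal Y$-measurable, and $d(z)\in d'(z)$ for almost every $z$.

Since $d$ is $\mathcal S$-proper, $J(1_{S^n_F},1_{S^n_L},1_{D_i},1_{D_i})=0$ for all $n$ and $i$. For the first, third and fifth pairs, Lemma \ref{char} lets us replace the first copy of $1_{D_i}$ by $\E(1_{D_i}\mid\mathcal Y)$. Hence $d(Q)\notin d'(P)$ almost everywhere on $S^n_F\times S^n_L$. As $d(Q)\in d'(Q)$ almost everywhere, we get $d'(P)\ne d'(Q)$ almost everywhere on this set. For the second and fourth pairs, we replace the second copy instead and argue in the same way with $P$ and $Q$ exchanged.
\end{proof}

\begin{lem}\label{base}
There is no $\mathcal S$-proper coloring.
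\end{lem}

\begin{proof}
Suppose that there is one. By Lemma \ref{descent}, there is a $\Z_0$-measurable one, $d$, with classes $D_1,\dots,D_r$. It is constant on the cosets of $F$, so $d(P(x,y))=d(Q(x,y))$ exactly on the set
\[
\Gamma=\{(x,y):\ d(\beta y)=d(\gamma(x+u)y)\}.
\]
Thus $\Gamma\cap(S^n_F\times S^n_L)$ is null for every $n$. On the other hand, a change of variables gives
\begin{equation}\label{pos}
\mu(\Gamma)=\sum_i\int\Big(\int1_{D_i}(xy)\,dx\Big)^2dy\ \ge\ \sum_i\mu(D_i)^2>0 .
\end{equation}

Let $\K$ be the $\sigma$-algebra on $F$ generated by the functions $x\mapsto\chi(x+u)$, where $\chi$ is an internal character of $F^\times$. These functions span a dense subspace of $L^2(\K)$. We claim that, for bounded $a$ and $b$,
\begin{equation}\label{graphon}
\iint a(x)b(y)1_\Gamma=\iint\E(a\mid\K)(x)\,\E(b\mid\Z_0)(y)\,1_\Gamma .
\end{equation}
We may replace $b$ by $\E(b\mid\Z_0)$, because the sections $\Gamma_x$ lie in $\Z_0$. We may replace $a$ by $\E(a\mid\K)$, because Plancherel's theorem for the action of $F^\times$ on $L$ gives
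\[
\Big\|\int a(x)1_{D_i}(\gamma(x+u)y)\,dx\Big\|_{L^2(dy)}\le\sup_\chi\Big|\int a(x)\chi(x+u)\,dx\Big|,
\]
and the right side is zero when $\E(a\mid\K)=0$. This proves \eqref{graphon}.

Put
\[
X_n=\{\E(1_{S^n_F}\mid\K)>0\},\qquad Y_n=\{\E(1_{S^n_L}\mid\Z_0)>0\}.
\]
By \eqref{graphon}, each set $\Gamma\cap(X_n\times Y_n)$ is null. To contradict \eqref{pos}, it remains to show that $\bigcup_nX_n\times Y_n$ has full measure.

For a bounded function $a$ on $F$ or on $L$, let $\tilde a$ be the Baire function on $\beta K$ with $\tilde a\circ\pi=\E(a\mid\pi)$. We first show that
\begin{equation}\label{indep}
\int\tilde a\,\tilde b\,dm=\int a\int b\qquad\text{for }a\in L^\infty(\K),\ b\in L^\infty(\Z_0).
\end{equation}
It is enough to consider $a(x)=\chi(x+u)$ with $\chi$ nontrivial, so that $\int a=0$. Since $b$ is invariant under translations by $K$, so is $\tilde b$. Hence, for every $n$,
\[
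\int\tilde a\,\tilde b\,dm=\int_F\Big(\frac1{|k_n|}\sum_{t\in k_n}\chi(x+u+t)\Big)\,\tilde b(\pi(x))\,dx .
\]
Distinct translates of $\chi$ are orthogonal in $L^2(F)$, by the identity $\sum_x\chi(x+t)\overline{\chi(x+t')}=-1$ for $t\ne t'$. So the expression in parentheses has $L^2$ norm $|k_n|^{-1/2}$. Letting $n\to\infty$ proves \eqref{indep}.

Now fix $N$. Let $X$ and $Y$ run over the atoms of the finite algebras generated by $X_1,\dots,X_N$ and by $Y_1,\dots,Y_N$, respectively. Suppose that $X\times Y$ is not contained in $\bigcup_{n\le N}X_n\times Y_n$. Then for each $n\le N$, either $X\cap X_n=\emptyset$ or $Y\cap Y_n=\emptyset$. Up to null sets, $S^n_F\subseteq X_n$ and $S^n_L\subseteq Y_n$. So $\widetilde{1_X}\,\widetilde{1_Y}$ vanishes almost everywhere on $S^1\cup\dots\cup S^N$. The functions $\widetilde{1_X}\,\widetilde{1_Y}$ are nonnegative, and their sum over all pairs of atoms is $1$. Summing \eqref{indep} over the pairs just considered, we get
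\[
\mu\Big((F\times L)\setminus\bigcup_{n\le N}X_n\times Y_n\Big)\le1-\sum_{n\le N}m(S^n).
\]
The right side tends to $0$, as required.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $c:K\to\{1,\dots,r\}$ be a coloring, and put
\[
R^i=\{(x,y)\in K^2:\ c(P(x,y))=c(Q(x,y))=i\}.
\]
Call a Baire set $S\subseteq\beta K$ \emph{$i$-free} if $(R^i)^*\cap(S_F\times S_L)$ is null. A Baire subset of an $i$-free set is $i$-free.

We claim that there are a color $i$ and a Baire set $S_0$ of positive measure that has no $i$-free subset of positive measure. Suppose not. Refining once for each color, we see that every Baire set of positive measure has a subset of positive measure that is $i$-free for all $i$. Let $\mathcal S$ be a maximal disjoint family of such subsets. It is countable and has total measure $1$, and the internal extension of $c$ to $L$ is $\mathcal S$-proper. This contradicts Lemma \ref{base}, and proves the claim.

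Fix such $i$ and $S_0$, and write $R=R^i$. We choose $x_1,x_2,\dots$ recursively so that the sets
\[
A_0=K,\qquad A_{n+1}=(A_n\cap R_{x_{n+1}})\setminus\{x_{n+1}\}
\]
satisfy $x_{n+1}\in A_n$ and $m(\overline{A_n}\cap S_0)>0$.

Suppose that $A_n$ has been constructed, and let $S=\overline{A_n}\cap S_0$. Since $S$ is not $i$-free, the set $R^*\cap(S_F\times S_L)$ has measure $\eta>0$. Choose $C\subseteq K$ with $m(\overline C\,\triangle\,S_0)<\eta/3$. Then the extension of $R\cap(A_n\times(A_n\cap C))$ has measure at least $2\eta/3$ in $F\times L$. By \eqref{transfer}, there is $x_{n+1}\in A_n$ with
\[
m(R_{x_{n+1}}\cap A_n\cap C)>\eta/2 .
\]
Hence $m(\overline{A_{n+1}}\cap S_0)>\eta/2-\eta/3>0$, and the recursion continues.

If $l<n$, then $x_n\in A_{n-1}\subseteq A_l\subseteq R_{x_l}\setminus\{x_l\}$. So the sequence is injective, and both $P(x_l,x_n)$ and $Q(x_l,x_n)$ have color $i$.
\end{proof}

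\end{document}
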